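\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Perpetual reconnections between coreless vortex rings in binary condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that coreless vortex rings in a trapped binary condensate can reconnect forever. In a spherical harmonic trap, the coupled Gross--Pitaevskii equations have exactly time-periodic solutions in which two rings reconnect six times per period. The species that fills the cores may be arbitrarily strongly interacting, while the one that carries the vortices is dilute. After an arbitrarily small static change of the trap, the reconnection of six rings into eight, or a prescribed cascade of knots and links, also recurs in every period.
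\end{abstract}

\section{Introduction}

Reconnections of quantised vortices were examined with filament models by Schwarz \cite{schwarz} and with the Gross--Pitaevskii (GP) equation by Koplik and Levine \cite{koplik}. They have been observed in liquid helium \cite{bewley} and in trapped Bose--Einstein condensates \cite{serafini}. In a binary condensate, one species can fill the vortex cores of the other, and collisions of such coreless rings were simulated in Ref.~\cite{ruostekoski}. Gautam, Suthar and Angom \cite{gsa} found numerically that six coreless rings in a spherical trap turn into eight, and they followed four episodes of reconnection. They also argued that a reconnection requires a dissipative process.

Here we prove that the episodes can continue for all time, with the densities and currents returning exactly to their initial values. Theorem~\ref{thm:two} does this for two rings in the harmonic trap of Ref.~\cite{gsa}, and determines all the vortices in an arbitrarily large ball. Theorem~\ref{thm:closing} shows that any finite stretch of the linear dynamics of the dilute species is approximated by part of a periodic solution, after an arbitrarily small static change of the trap. It gives perpetual reconnections between six and eight rings, and between knots and links.

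Among earlier analytical works, Ref.~\cite{bbs} gives explicit reconnecting solutions of the linear Schr\"odinger equation. These extend to harmonic interatomic forces, for which the equation reduces to a linear one \cite{bb}. The local form of a GP reconnection was derived in Ref.~\cite{nazarenko}. The strongest rigorous result known to us is that of Enciso and Peralta-Salas \cite{eps}, who realise any prescribed finite cascade of reconnections in the untrapped, single-species GP equation. Their cascade occupies a small region for a short time, and the later evolution of the vortices is not controlled. Coming to recurrent motion in traps, periodic dark solitons in one dimension were constructed in Ref.~\cite{pk}. Quasi-periodic solutions in higher dimensions, with a weak nonlinearity and an added nonlocal potential, were constructed in Ref.~\cite{lqs}. Neither work concerns reconnections. As far as we know, no solution of a GP equation with contact interactions has previously been proved to reconnect infinitely often. Our use of rational frequencies to avoid small divisors goes back to work on nonlinear wave equations \cite{rabinowitz,kielhofer}.

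\section{Vortex rings in condensates}

We use oscillator units and write $r=|x|$, $\hat x=x/r$ and
\[
H=-\tfrac12\nabla^2+\tfrac12r^2\quad\text{on }L^2(\R^3).
\]
The vortices of a wave function $\psi$ are its zeros. Let $I$ be a compact time interval, or a circle in the periodic case. Let $S\subset\R^3\times I$ be a compact surface with boundary in $\R^3\times\partial I$. Following Ref.~\cite{eps}, we say that $\psi$ \emph{realises the history} $S$ if
\begin{itemize}
\item the zero set of $\psi$ coincides with $S$ near $S$, and $d\psi$ has real rank two on $S$;
\item $t$ is a Morse function on $S$, with no critical points on $\partial S$.
\end{itemize}
Away from the critical points, the time slices of $S$ are singly quantised vortex lines. A saddle point is a \emph{reconnection}. Near it, $t-t_*=\xi_1^2-\xi_2^2$ in suitable coordinates on $S$, and the projection of $S$ to $\R^3$ is an embedding. The distance between the two strands is therefore comparable to $|t-t_*|^{1/2}$.

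By the implicit function theorem, a $C^3$-small perturbation of $\psi$ realises a small deformation of $S$, with the same number and types of critical points. We call this \emph{stability of histories}.

Our rings come from a spherical nodal surface. The break-up of such dark shells into rings has been seen numerically \cite{wang}.

\begin{lemma}\label{lem:shell}
Let $f$ be a smooth real radial function whose only zero is a simple one at $r=r_*>0$. Let $R>r_*$, and let $b$ be smooth on $\{r\le R\}\times I$. Suppose that $c>0$ is small and $\|w-f-cb\|_{C^4}\le c^2$ on this set. Then the zeros of $w$ there are the points $(\varrho(\hat x,t)\hat x,t)$ with $Q(\hat x,t)=0$, where
\[
\varrho=r_*+O(c),\qquad Q=\Im b(r_*\hat x,t)+O(c)\qquad\text{in }C^3(S^2\times I).
\]
\end{lemma}

\begin{proof}
Take a thin shell around $r_*$ on which $f'\neq0$. For small $c$, $\Re w$ has no zero outside the shell and is strictly monotone in $r$ inside it. Its zero set is thus a graph $r=\varrho(\hat x,t)$ with the stated estimate. Put $Q=c^{-1}\Im w(\varrho\hat x,t)$.
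\end{proof}

\subsection{Vortex ring reconnections}

By Lemma~\ref{lem:shell}, it is enough to find reconnecting nodal curves on the sphere. We use two patterns.

\emph{Two rings.} Let $\zeta=e^{2\pi i/3}$ and $Y=\hat x_1^2+\zeta\hat x_2^2+\zeta^2\hat x_3^2$, a spherical harmonic of degree two. Then
\begin{equation}\label{eq:two}
\Im(e^{i\theta}Y)=\sum_{j=1}^3\sin\!\Big(\theta+\frac{2\pi(j-1)}3\Big)\hat x_j^2 .
\end{equation}
For $\theta\notin(\pi/3)\Z$ this quadratic form is indefinite and nondegenerate. Its nodal set consists of two antipodal circles, around the axis whose coefficient differs in sign from the other two. This axis is $x_3,x_1,x_2,x_3,\dots$ on successive intervals of $\theta$.

For $\theta\in(\pi/3)\Z$ exactly one coefficient vanishes, and the nodal set is two great circles crossing on the corresponding axis. Near $\theta=0$ and $\hat x=(\pm1,0,0)$, for instance, the form is $\theta+\frac{\sqrt3}2(\hat x_2^2-\hat x_3^2)$ to leading order. The history therefore has twelve saddles per period, in six simultaneous pairs, and no other critical points.

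\emph{Six and eight rings.} Let $K=\hat x_1^4+\hat x_2^4+\hat x_3^4-\frac35$, a spherical harmonic of degree four. At its critical points all nonzero coordinates have the same modulus. There are six maxima with $K=\frac25$, twelve saddles with $K=-\frac1{10}$ and eight minima with $K=-\frac4{15}$, all nondegenerate. Hence
\begin{equation}\label{eq:six}
\{K=\xi\}\ \text{ consists of }\
\begin{cases}
\text{six circles},& -\frac1{10}<\xi<\frac25,\\[2pt]
\text{eight circles},& -\frac4{15}<\xi<-\frac1{10}.
\end{cases}
\end{equation}
When $\xi$ decreases through $-\frac1{10}$ at nonzero speed, six rings reconnect at twelve points into eight. This is the pattern seen in Ref.~\cite{gsa}.

\section{Binary condensate in spherical traps}

We consider two species of equal mass, with scattering lengths $a_{ij}$ and $a_{11}>0$. Normalising $\int|\psi_j|^2$ to $4\pi a_{11}N_j/a_{\rm osc}$, where $N_j$ is the atom number, the coupled GP equations are
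\begin{equation}\label{eq:gp}
\begin{aligned}
i\partial_t\psi_1&=\big(H+|\psi_1|^2+\gamma|\psi_2|^2\big)\psi_1,\\
i\partial_t\psi_2&=\big(H+U+\gamma|\psi_1|^2+\beta|\psi_2|^2\big)\psi_2 .
\end{aligned}
\end{equation}
Here $\gamma=a_{12}/a_{11}$ and $\beta=a_{22}/a_{11}$, and $U$ is a real static potential. The model of Ref.~\cite{gsa} has $U=0$. We place no restriction on $\beta$, so immiscible couplings $\gamma^2>\beta$ are included. A vortex of $\psi_2$ is \emph{coreless} if $\psi_1$ does not vanish on it. We call species 1 the host.

For each $\mu>3/2$, the equation $H\phi+\phi^3=\mu\phi$ has a unique positive finite-energy solution $\phi_\mu$, the GP ground state \cite{lsy}. It is a radial Schwartz function, and large $\mu$ is the Thomas--Fermi regime. Being positive, it spans the kernel of $L_-=H-\mu+\phi_\mu^2\ge0$. Thus $L_+=L_-+2\phi_\mu^2$ is invertible, and $\phi_\mu$ is analytic in $\mu$ in every domain $D(H^s)$. The maximum principle and $L_-\ge0$ give, for normalised Schwartz $u$,
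\begin{equation}\label{eq:TF}
\mu-\langle u,Hu\rangle\le\langle u,\phi_\mu^2u\rangle\le\mu .
\end{equation}
As $\mu\downarrow3/2$, the branch bifurcates from the normalised Gaussian $h$, and
\begin{equation}\label{eq:weak}
\phi_\mu^2=\tau\,\frac{h^2}{\int h^4}+O(\tau^2)\quad\text{uniformly},\qquad\tau=\mu-\tfrac32 .
\end{equation}
For a normalised eigenfunction $u$ of $H$ with $m$ radial nodes and angular momentum $l$, the Laguerre integral \cite[7.414.4]{gr} gives
\begin{equation}\label{eq:I}
I_{ml}:=\frac{\langle u,h^2u\rangle}{\int h^4}
=\frac{\Gamma(2m+l+\frac32)}{2^{2m+l}\,m!\,\Gamma(m+l+\frac32)} .
\end{equation}
In particular $I_{10}=5/8$ and $I_{02}=1/4$. In general $I_{ml}$ is an odd integer divided by $2^{3m+l}m!$, so $I_{ml}=1/2$ only for $(m,l)=(0,1)$.

The first lemma says that high modes barely feel a localised potential. Quantitative bounds of this kind are known \cite{gp}, and we give a short proof of the form we need.

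\begin{lemma}\label{lem:high}
Let $Z$ be continuous and vanish at infinity. Then $\|Z(z-H)^{-1}\|\to0$ as $|z|\to\infty$, provided that $z$ keeps a fixed positive distance from the spectrum of $H$. Moreover, if $W$ is real and bounded, $(H+W)u=Eu$ and $\|u\|=1$, then
\begin{equation}\label{eq:high}
\|Zu\|\le(1+\|W\|_\infty)\,\|Z(E+i-H)^{-1}\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_n$ project on the level $n+3/2$ of $H$, and put $\epsilon_n=\|Z\Pi_n\|$. Expand $u\in\operatorname{Ran}\Pi_n$ in products $h_{n_1}(x_1)h_{n_2}(x_2)h_{n_3}(x_3)$ of Hermite functions. Split it orthogonally as $u^1+u^2+u^3$, where $u^j$ contains only terms with $n_j\ge n/3$. Since $(n_2,n_3)$ determines $n_1$,
\[
\int|u^1|^2\,dx_2\,dx_3\le\sup_{n_1\ge n/3}\|h_{n_1}\|_\infty^2\,\|u\|^2 ,
\]
and similarly for $u^2$ and $u^3$. As $\|h_n\|_\infty\to0$ \cite{thangavelu}, we get $\epsilon_n\to0$ for compactly supported $Z$, and then for all $Z$ by approximation. The Cauchy--Schwarz inequality gives
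\[
\|Z(z-H)^{-1}\|^2\le\sum_n\epsilon_n^2\,|z-n-\tfrac32|^{-2}.
\]
The terms with $n\le N$ tend to zero as $|z|\to\infty$, and the others contribute at most $C\sup_{n>N}\epsilon_n^2$. Finally, Eq.~\eqref{eq:high} follows from $(E+i-H)u=(i+W)u$.
\end{proof}

Next we exclude resonances with the collective modes of the host. The frequency $1$ has to be set aside, because the dipole mode has this frequency for every $\mu$.

\begin{lemma}\label{lem:bog}
There is a countable set $\mathcal C\subset(3/2,\infty)$, containing the rationals of this interval, with the following property. For $\mu\notin\mathcal C$ and rational $\Lambda\neq0,\pm1$, the Bogoliubov equations
\begin{equation}\label{eq:bog}
\Lambda p=(H-\mu+2\phi_\mu^2)p+\phi_\mu^2q,\qquad
-\Lambda q=(H-\mu+2\phi_\mu^2)q+\phi_\mu^2p
\end{equation}
have no nonzero solution in $L^2\times L^2$.
\end{lemma}

\begin{proof}
Fix $\Lambda$. Exchanging $p$ and $q$ if necessary, we take $\Lambda>0$. After multiplication by $H^{-1}$, the system is the identity plus a compact operator that is analytic in $\mu$. By the analytic Fredholm theorem, it is singular either on a discrete set of $\mu$ or for all $\mu$.

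Suppose the latter, and take normalised solutions with $\tau\downarrow0$. The second equation gives $q=O(\tau)$, and the first gives $(H-\frac32-\Lambda)p=O(\tau)$. So $\Lambda$ is an integer $n$, and a subsequence of $p$ converges to a unit vector $p_0\in\operatorname{Ran}\Pi_n$. Apply $\Pi_n$ to the first equation, divide by $\tau$ and use Eq.~\eqref{eq:weak}. This gives
\[
2\,\Pi_nh^2p_0=\Big(\int h^4\Big)p_0 .
\]
By rotation invariance, $I_{ml}=1/2$ for some $(m,l)$ with $2m+l=n$. Hence $n=1$, which was excluded. Take for $\mathcal C$ the union of the rationals and of the discrete sets for all $\Lambda$.
\end{proof}

\subsection{Time-periodic solutions}

We call a solution of Eq.~\eqref{eq:gp} \emph{periodic} if $e^{i\mu t}\psi_1$ and $e^{i\nu t}\psi_2$ have a common period $T$ for some real $\mu$ and $\nu$. Its densities, currents and vortices are then $T$-periodic.

Fix an arbitrarily large integer $s\ge5$. Let $\omega\ne0$ be rational with $1\notin\omega\Z$, and let $T=2\pi/|\omega|$. Let $X$ be the space of $T$-periodic functions $f=\sum_kf_ke^{-ik\omega t}$ with
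\[
\sum_k(1+k^2)^s\|H^sf_k\|^2<\infty .
\]
It is a Banach algebra and embeds in $C^{s-1}$. Let $X_0\subset X$ be the real subspace defined by the time-reversal condition
\begin{equation}\label{eq:rev}
f(x,t)=\overline{f(\rho x,-t)},
\end{equation}
where $\rho$ is an orthogonal involution, and possibly by finitely many further conditions $f(\sigma x,t+t_\sigma)=f(x,t)$ with $\sigma\in O(3)$.

Let $\mu$, $\nu$ and $U\in C_c^\infty$ depend affinely on a parameter $\lambda\in\R^d$, with $U$ invariant under $\rho$ and the $\sigma$. Put $A_\lambda=H+U+\gamma\phi_\mu^2$.

\begin{proposition}\label{prop:per}
Suppose that the following hold at $\lambda=0$.
\begin{enumerate}
\item[(a)] $\mu\notin\mathcal C$, and $\nu$ is irrational.
\item[(b)] The kernel of $i\partial_t+\nu-A_0$ in $X_0$ is the real span of $w_j=e^{-ik_j\omega t}u_j(x)$, $1\le j\le d$, where the integers $k_j$ are distinct and $\|u_j\|=1$.
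\item[(c)] The matrix $\langle u_j,\partial_{\lambda_i}(A_\lambda-\nu)u_j\rangle$ is invertible.
\end{enumerate}
Let $c_1,\dots,c_d$ be nonzero real numbers. Then for all small $\delta$ there is $\lambda=O(\delta^2)$ for which Eq.~\eqref{eq:gp} has the periodic solution
\[
\psi_1=e^{-i\mu t}(\phi_\mu+y),\qquad
\psi_2=\delta\,e^{-i\nu t}\Big(\sum_jc_jw_j+z\Big),
\]
with $y$ and $z$ of size $O(\delta^2)$ in $X_0$.
\end{proposition}

\begin{proof}
The operator $D_\mu=i\partial_t+\mu-H$ has the eigenvalues $\mu+k\omega-n-3/2$. As $\omega$ is rational and $\mu$ is not, these are bounded away from zero. So $D_\mu^{-1}$ is bounded on $X$ and analytic in $\mu$ near its initial value. The same holds for $D_\nu^{-1}$, and both operators preserve $X_0$.

We claim that $D_\mu^{-1}W$ is compact on $X$ for every Schwartz function $W(x)$. It is the direct sum of the compact operators $(\mu+k\omega-H)^{-1}W$ on $D(H^s)$. Write $H^sW=\sum_{|\alpha|\le2s}Z_\alpha\partial^\alpha$ with Schwartz coefficients $Z_\alpha$. Since $\partial^\alpha H^{-s}$ is bounded on $L^2$, the $k$th block has norm at most $C\sum_\alpha\|(\mu+k\omega-H)^{-1}Z_\alpha\|$. This tends to zero by Lemma~\ref{lem:high} and duality, which proves the claim. The same argument applies to $D_\nu^{-1}W$.

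Put $v=\phi_\mu+y$, $w^0=\sum c_jw_j$ and $w=w^0+z$. We take $z\in X_0$ orthogonal to the $w_j$ in the real space-time $L^2$ product. Equation~\eqref{eq:gp} is equivalent to
\begin{align*}
F_1&:=y-D_\mu^{-1}\big[(|v|^2+\gamma\delta^2|w|^2)v-\phi_\mu^3\big]=0,\\
F_2&:=w-D_\nu^{-1}\big[(U+\gamma|v|^2+\beta\delta^2|w|^2)w\big]=0 .
\end{align*}
The map $(F_1,F_2)$ is smooth in $(y,z,\lambda,\delta^2)$, takes values in $X_0\times X_0$ and vanishes at the origin. Since $F_1=0$ whenever $y=0$ and $\delta=0$, its derivative in $(y;z,\lambda)$ at the origin is block triangular. We show that both diagonal blocks are invertible.

The first block is $y\mapsto y-D_\mu^{-1}(2\phi_\mu^2y+\phi_\mu^2\bar y)$, the identity minus a compact operator. If $y$ is in its kernel, then $(p,q)=(y_k,\overline{y_{-k}})$ solves Eq.~\eqref{eq:bog} with $\Lambda=k\omega$. Lemma~\ref{lem:bog} gives $y_k=0$ for $k\neq0$. For $k=0$ we have $L_+\Re y_0=L_-\Im y_0=0$, so $y_0$ is a real multiple of $i\phi_\mu$. Equation~\eqref{eq:rev} forces this multiple to vanish. The block is injective, hence invertible.

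The second block is
\[
(z,\lambda)\mapsto D_\nu^{-1}\Big[(i\partial_t+\nu-A_0)z-\sum_i\lambda_iB_iw^0\Big],
\qquad B_i=\partial_{\lambda_i}(A_\lambda-\nu).
\]
It is Fredholm of index zero, because we removed $d$ dimensions from the domain of the identity minus a compact operator and added $d$ parameters. Suppose that the bracket vanishes, and pair it with $w_j$. The first term drops out by self-adjointness. The $k_j$ are distinct, so what remains is $c_j\sum_i\lambda_i\langle u_j,B_iu_j\rangle=0$. By (c), $\lambda=0$, and then $z=0$ by (b). The implicit function theorem completes the proof.
\end{proof}

\section{Coreless vortex ring reconnections}

\subsection{Two rings in the harmonic trap}

\begin{theorem}\label{thm:two}
Let $U=0$. For every $\gamma>0$ outside a countable set, there is a dense set of $\mu_0\in(3/2,\infty)$ with the following property. For every real $\beta$ and every sufficiently large $R$, Eq.~\eqref{eq:gp} has a family of periodic solutions of class $C^{s-1}$, indexed by small $\delta>0$. They have a common period $T$, and satisfy $|\psi_1|=\phi_{\mu_0}+O(\delta^2)$ and $\|\psi_2\|\asymp\delta$. In the ball $r\le R$:
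\begin{enumerate}
\item[(i)] $\psi_1$ never vanishes;
\item[(ii)] for $t\notin(T/6)\Z$, the zero set of $\psi_2$ consists of exactly two disjoint, singly quantised rings around a coordinate axis;
\item[(iii)] at every $t\in(T/6)\Z$, the rings reconnect at two antipodal points, with separation comparable to the square root of the time to or from the event, and become two rings around another axis.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E_j(\mu,\gamma)$, $j=(m,l)$, be the eigenvalues of $H+\gamma\phi_\mu^2$, and let $f_j(r)$ be the real radial parts of the eigenfunctions. Each $E_j$ is simple in its radial problem, hence analytic on $(3/2,\infty)\times\R$ \cite{kato}. Put $E_a=E_{10}$, $E_b=E_{02}$ and $\Omega=E_a-E_b$. We seek parameters at which
\begin{equation}\label{eq:NR}
\begin{gathered}
\Omega\in\mathbb Q\setminus\{0\},\qquad1\notin\Omega\Z,\qquad\partial_\mu\Omega\ne0,\\
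\mu\notin\mathcal C,\qquad E_a\notin\mathbb Q,\qquad
E_j-E_a\notin\Omega\Z\quad(j\ne a,b).
\end{gathered}
\end{equation}

\emph{Step 1: nondegeneracy.} Write $J[F]=\partial_\mu\Omega\,\partial_\gamma F-\partial_\gamma\Omega\,\partial_\mu F$. We claim that none of the countably many analytic functions
\begin{equation}\label{eq:list}
\Omega,\quad\partial_\mu\Omega,\quad\partial_\gamma\Omega,\quad J[E_a],\quad
E_j-E_a+k\Omega\quad(j\neq a,b,\ k\in\Z)
\end{equation}
vanishes identically. At $\gamma=0$ the last ones equal $2m+l-2\neq0$.

For $j=a,b$ we have $E_j=\frac72+\gamma\kappa_j(\mu)+O(\gamma^2)$, where $\kappa_j>0$ is the expectation of $\phi_\mu^2$ in the oscillator state $j$. By Eqs.~\eqref{eq:weak} and \eqref{eq:I}, $\kappa_a-\kappa_b$ is asymptotic to $\frac38\tau$ as $\tau\downarrow0$. This settles the first three functions. Finally,
\[
J[E_a]=\gamma\,\kappa_b^2\,(\kappa_a/\kappa_b)'+O(\gamma^2).
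\]
The ratio $\kappa_a/\kappa_b$ tends to $5/2$ as $\mu\downarrow3/2$, and to $1$ as $\mu\to\infty$ by Eq.~\eqref{eq:TF}. It is not constant, and the claim follows.

\emph{Step 2: choice of parameters.} Take a point with $\gamma>0$ at which none of the functions \eqref{eq:list} vanishes. The derivatives $\partial_\gamma E_j$ and $\partial_\mu E_j$ are the expectations of $\phi_\mu^2$ and $\gamma\,\partial_\mu\phi_\mu^2$ in the state $j$. Locally in the parameters, these two potentials range over a compact set of continuous functions vanishing at infinity. By Lemma~\ref{lem:high}, $\nabla E_j\to0$ locally uniformly as $2m+l\to\infty$.

Hence the point has a neighbourhood $\mathcal N$ on which $|\Omega|$ is bounded below, the next three functions in \eqref{eq:list} do not vanish, and $J[E_j-E_a]\neq0$ for all but finitely many $j$. For each remaining $j\neq a,b$, only finitely many $k$ can give $E_j-E_a+k\Omega=0$ in $\mathcal N$. Shrinking $\mathcal N$, we exclude these as well.

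Call a point of $\mathcal N$ \emph{bad} if $\Omega$ is rational there and the second line of \eqref{eq:NR} fails. A bad point solves one of countably many systems $\Omega=\text{const}$, $F=\text{const}$, where $F$ is $\mu$, $E_a$ or $E_j-E_a$, and $J[F]\neq0$ on $\mathcal N$. Solutions of such a system are isolated, so $\mathcal N$ has countably many bad points.

Countably many of the neighbourhoods $\mathcal N$ cover their union. Discard the $\gamma$-coordinates of all their bad points. Discard also the countably many $\gamma$ for which a function in \eqref{eq:list} vanishes for all $\mu$. For any other $\gamma>0$, all but countably many points $(\mu,\gamma)$ lie in one of these neighbourhoods. Since $\partial_\mu\Omega\ne0$ there, arbitrarily close values of $\mu$ make $\Omega$ rational with $1/\Omega\notin\Z$. These points are not bad. Thus \eqref{eq:NR} holds for a dense set of $\mu=\mu_0$.

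\emph{Step 3: the periodic solution.} At such a point, set $\omega=\Omega$ and $\lambda=(\mu-\mu_0,\,\nu-E_a(\mu_0,\gamma))$. Define $X_0$ by Eq.~\eqref{eq:rev} with $\rho(x_1,x_2,x_3)=(x_1,x_3,x_2)$, by evenness in each $x_j$, and by
\begin{equation}\label{eq:twist}
f\Big(\sigma x,\,t+\frac{2\pi}{3\omega}\Big)=f(x,t),\qquad\sigma(x_1,x_2,x_3)=(x_2,x_3,x_1).
\end{equation}
By \eqref{eq:NR}, an element of the kernel of $i\partial_t+\nu-A_0$ is a multiple of $f_a$ plus $e^{i\omega t}f_b$ times a spherical harmonic of degree two. Evenness leaves only the harmonics $Y$ and $\bar Y$. As $Y\circ\sigma=\zeta^2Y$, Eq.~\eqref{eq:twist} keeps $Y$ and removes $\bar Y$. As $Y\circ\rho=\bar Y$, Eq.~\eqref{eq:rev} makes both coefficients real. This proves (b) with $d=2$. The matrix in (c) has determinant $\pm\partial_\mu\Omega\neq0$. For every fixed $c\neq0$, Proposition~\ref{prop:per} therefore gives a periodic solution with
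\[
w:=\delta^{-1}e^{i\nu t}\psi_2=f_a(r)+c\,e^{i\omega t}f_b(r)Y(\hat x)+O(\delta^2).
\]

\emph{Step 4: the vortices.} By Sturm's theorem, $f_a$ has exactly one zero $r_*$, which is simple, and $f_b(r_*)\neq0$. Given $R>r_*$, choose $c>0$ small and then $\delta$ small. Claim (i) holds because $\phi_{\mu_0}>0$. By Lemma~\ref{lem:shell}, the zeros of $\psi_2$ in the ball form a radial graph over $\{Q=0\}$, where $Q$ is $C^3$-close to $f_b(r_*)\Im(e^{i\omega t}Y)$. By stability of histories, the pattern is that of Eq.~\eqref{eq:two}, with exactly twelve critical points per period, all of them saddles.

It remains to find their times. The function $Q$ is even in each coordinate, so $\nabla_{\hat x}Q=0$ on the coordinate axes. By Eq.~\eqref{eq:rev}, $w$ is real on the $x_1$-axis at $t=0$ and $t=T/2$. Hence $Q(\pm1,0,0;t)=0$ at these times, which gives four critical points. Equation~\eqref{eq:twist} gives the other eight, at the remaining multiples of $T/6$. This proves (ii) and (iii).
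\end{proof}

\subsection{Six rings, eight rings and knots}

Richer histories involve more modes, and so need more parameters to tune their frequencies. An arbitrarily weak static potential supplies these.

\begin{theorem}\label{thm:closing}
Let $\gamma\ge0$, $\beta\in\R$, $\mu\notin\mathcal C$ and $A=H+\gamma\phi_\mu^2$. Let $\chi=e^{-itA}\chi_0$, where $\chi_0$ is a Schwartz function, and let $t_0,\varepsilon>0$. For all sufficiently small $\delta>0$, there are a real $U\in C_c^\infty(\R^3)$ with $\|U\|_{C^s}<\varepsilon$, a periodic solution of Eq.~\eqref{eq:gp} and a time $t_1$ such that
\[
\big\|\delta^{-1}\psi_2(x,t_1+t)-\chi(x,t)\big\|_{C^{s-1}(\R^3\times[-t_0,t_0])}<\varepsilon .
\]
Moreover, $|\psi_1|=\phi_\mu+O(\delta^2)$ and $\psi_j(x,-t)=\overline{\psi_j(x,t)}$.
\end{theorem}

\begin{proof}
We build $U$ from finitely many changes, each small enough to preserve the strict inequalities already obtained. Distances to $\chi$ are measured in the norm of the theorem.

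\emph{Step 1: finitely many simple modes.} Let $P_U$ project on the lowest $d$ eigenvalues of $A+U$, counted with multiplicity. Choose $d$ at a gap in the spectrum of $A$, and so large that $e^{-itA}P_0\chi_0$ is within $\varepsilon/4$ of $\chi$. Then $e^{-it(A+U)}P_U\chi_0$ is within $\varepsilon/2$ of $\chi$ whenever $U$ and sufficiently many of its derivatives are small.

We now use the usual argument for generic simplicity \cite{albert}. If an eigenspace contains real orthonormal $u$ and $u'$, some real $Z\in C_c^\infty$ acts on it as a nonscalar matrix. Otherwise $u^2=u'^2$ and $uu'=0$, which is impossible. A small multiple of $Z$ then splits the eigenvalue. After finitely many such changes, $E_1<\dots<E_d$ are simple, with real normalised eigenfunctions $u_j$.

\emph{Step 2: the tails.} For $u$ in the eigenspace $\mathcal E$ of any eigenvalue $E$ of $A+U$, we claim that
\begin{equation}\label{eq:tail}
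\int_{S^2}|u(r\hat x)|^2\,d\hat x\ \asymp\ r^{2E-3}e^{-r^2}\|u\|^2\qquad(r\to\infty),
\end{equation}
with constants that depend only on $\mathcal E$. Outside the support of $U$, each spherical harmonic component of $ru$ is a multiple of the decaying solution $g_l$ of
\[
g''=\big(r^2+2\gamma\phi_\mu^2+l(l+1)r^{-2}-2E\big)g .
\]
The Liouville--Green theorem \cite[Ch.~6]{olver} gives $g_l\sim C_l\,r^{E-1/2}e^{-r^2/2}$ with $C_l\ne0$. Fix $r_0$ beyond the support of $U$ with $r_0^2>2E$. Sturm comparison gives $0<g_l(r)/g_l(r_0)\le g_0(r)/g_0(r_0)$ for $r\ge r_0$, and this proves the upper bound. By unique continuation, no nonzero $u\in\mathcal E$ vanishes on $r\geq r_0$. As $\mathcal E$ is finite-dimensional, finitely many of these exterior components control $\|u\|$. This proves the lower bound.

By Eq.~\eqref{eq:tail}, the functions $u_1^2,\dots,u_d^2$ decay at different rates and are linearly independent. (For generic results of this kind in bounded domains, see Ref.~\cite{privat}.) Hence there are real $Z_1,\dots,Z_d\in C_c^\infty$ with
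\begin{equation}\label{eq:dual}
\langle u_j,Z_iu_j\rangle=\delta_{ij}.
\end{equation}
Adding $\sum\lambda_iZ_i$ to $U$ then moves $(E_1,\dots,E_d)$ by a local diffeomorphism. We choose the $Z_i$ afresh whenever $U$ is changed.

\emph{Step 3: phases and frequencies.} First make the $E_j$ rationally independent. By Kronecker's theorem, there are $t_1$ and $c_j>0$ for which $c_je^{-iE_jt_1}$ is as close as we wish to $\langle u_j,\chi_0\rangle$ for all $j\le d$. We can therefore arrange that
\begin{equation}\label{eq:approx}
\sum_{j\le d}c_je^{-iE_j(t_1+t)}u_j\quad\text{is within }3\varepsilon/4\text{ of }\chi .
\end{equation}
With $t_1$ and the $c_j$ fixed, this is an open condition on $U$. Now fix an irrational $\nu$ and take $\omega=2/N$ with $N$ odd and large, so that $1\notin\omega\Z$. A further change of size $O(1/N)$ gives $E_j=\nu+k_j\omega$ for $j\le d$, with distinct integers $k_j$.

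\emph{Step 4: removing other resonances.} By Lemma~\ref{lem:high}, $\|(U+\gamma\phi_\mu^2)(z-H)^{-1}\|<1/2$ for all but finitely many $z\in\nu+\omega\Z$. So only finitely many points of this lattice are eigenvalues of $A+U$. The resolvents at the other lattice points are uniformly bounded, so these points remain outside the spectrum after a small change of $U$. Any unwanted eigenvalue $E$ on the lattice satisfies $E>E_d$.

Let $Z^L\ge0$ be a radial bump supported in $L<r<L+1$, with $\langle u_d,Z^Lu_d\rangle=1$, and put
\[
Z=Z^L-\sum_{i\le d}\langle u_i,Z^Lu_i\rangle Z_i .
\]
By Eq.~\eqref{eq:tail}, the coefficients of the $Z_i$ stay bounded as $L\to\infty$, whereas $\langle u,Z^Lu\rangle\to\infty$ uniformly on the unit sphere of each unwanted eigenspace. For large $L$, $Z$ is thus positive definite on all these eigenspaces, while $\langle u_j,Zu_j\rangle=0$ for $j\le d$.

By Eq.~\eqref{eq:dual} and the implicit function theorem, there is a curve $U+\eta Z+\sum\lambda_i(\eta)Z_i$, with $\lambda(\eta)=O(\eta^2)$, along which $E_1,\dots,E_d$ are constant. All the unwanted eigenvalues increase at first order in $\eta$, so they leave the lattice for small $\eta>0$.

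\emph{Step 5: conclusion.} Apply Proposition~\ref{prop:per} with $\rho$ the identity, no further symmetries, fixed $\mu$ and $\nu$, and the potentials $U+\sum\lambda_iZ_i$. Step 4 gives (b), and Eq.~\eqref{eq:dual} gives (c). The solution satisfies $\delta^{-1}\psi_2=\sum c_je^{-iE_jt}u_j+O(\delta^2)$. Together with \eqref{eq:approx}, this proves the theorem.
\end{proof}

\begin{corollary}\label{cor:six}
Let $\gamma\ge0$, $\beta\in\R$ and $\mu\notin\mathcal C$. Each of the following occurs for a periodic solution of Eq.~\eqref{eq:gp}, with an arbitrarily small static $U\in C_c^\infty$.
\begin{enumerate}
\item[(i)] In every period, six coreless rings reconnect at twelve points into eight, and eight reconnect into six. During these episodes they are the only vortices in a prescribed large ball.
\item[(ii)] Let $S$ be a given history, realised on a time interval by a Schwartz solution of the free Schr\"odinger equation. A parabolically rescaled and arbitrarily slightly deformed copy of $S$ is realised by coreless vortices in every period.
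\end{enumerate}
\end{corollary}

\begin{proof}
(i) We return to the labels $(m,l)$ for the modes of $A$, and let $r_*$ be the node of $f_{10}$. Put $\Omega_1=E_{10}-E_{04}$ and $\Omega_2=E_{10}-E_{00}>0$. Take $\chi=e^{-iE_{10}t}(f_{10}+cb)$, with
\[
b=i\,e^{i\Omega_1t}\frac{f_{04}(r)}{f_{04}(r_*)}K(\hat x)
+\frac{1+i}{10}\,e^{i\Omega_2t}\frac{f_{00}(r)}{f_{00}(r_*)} .
\]
For small $|t|$, the equation $\Im b(r_*\hat x,t)=0$ reads
\[
K(\hat x)=\xi(t):=-\frac{\cos\Omega_2t+\sin\Omega_2t}{10\cos\Omega_1t}.
\]
Here $\xi(0)=-\frac1{10}$ and $\xi'(0)=-\Omega_2/10<0$, so by \eqref{eq:six} six circles reconnect into eight. Choose $t_0$ and $c$ small, and apply Theorem~\ref{thm:closing} with $\varepsilon\ll c^2$. Lemma~\ref{lem:shell} and stability of histories give the episode near $t_1$. Time reversal gives the opposite episode near $-t_1$, and both recur with period $T$. For small $\delta$, $\psi_1$ has no zero in the ball.

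(ii) Let $w$ be the free solution, and take $\chi_0(x)=w(x/\eta,0)$. Then $\chi(\eta x,\eta^2t)$ solves the Schr\"odinger equation with the potential $V_\eta=\eta^4r^2/2+\eta^2\gamma\phi_\mu^2(\eta x)$. The source $V_\eta w$ is $O(\eta^2)$ in every Schwartz seminorm. The flow conserves the norms $\|(1-\frac12\nabla^2+V_\eta)^m\cdot\|$, which control the Sobolev norms of order $2m$ uniformly in $\eta\le1$. By Duhamel's formula, $\chi(\eta x,\eta^2t)\to w$ in $C^3$ on compact sets as $\eta\to0$. Fix a small $\eta$, and apply Theorem~\ref{thm:closing} and stability of histories.
\end{proof}

In the proof of Theorem~1.1 of Ref.~\cite{eps}, Enciso and Peralta-Salas construct free solutions as in (ii). They do so, up to a small deformation, for every compact orientable surface that joins two links and on which $t$ is a Morse function without boundary critical points. Each of their cascades can therefore be made to recur forever. For $\gamma=0$ the species decouple, so Corollary~\ref{cor:six} also gives perpetual reconnections of ordinary vortices in a single dilute condensate.

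If only finitely many six-to-eight episodes are wanted, no tuning is needed. The function $\chi$ in (i) is quasi-periodic, so it returns arbitrarily close to $\chi_0$ at arbitrarily late times. For $U=0$, the solution with data $(\phi_\mu,\delta\chi_0)$ satisfies $\delta^{-1}\psi_2=\chi+O(\delta^2)$ on any bounded time interval, by smooth dependence on $\delta^2$ in the algebra $D(H^s)$. Any prescribed number of episodes thus occurs in the harmonic trap, for all $\gamma\ge0$, $\beta$ and $\mu>3/2$.

These results bear on the role of dissipation discussed in Ref.~\cite{gsa}. In a periodic solution, every quantity built from the densities and currents is periodic, including any such measure of the acoustic energy. The rings reconnect without any net transfer of energy to sound over a cycle. Irreversible sound emission may well accompany typical reconnections, but it is not necessary for them.

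The results also have limits. The species carrying the vortices is dilute, so we do not reach the phase-separated regime of comparable populations simulated in Ref.~\cite{gsa}. We do not identify the exceptional couplings, control zeros far out in the tails, or prove dynamical stability. The perpetual six-to-eight cycle uses a small potential $U$, which depends on the solution, and we leave open whether it exists for $U=0$. In conclusion, coreless vortex rings in a spherical harmonic trap can reconnect infinitely often, with a host that ranges from weak interaction to the Thomas--Fermi regime.

\end{document}
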